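\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{asm}{Assumption}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title{\textbf{Average Derivatives of Latent Regressors without Deconvolution: With an Application to Consumption under Nonlinear Income Dynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonparametric instrumental variable regression on a mismeasured regressor recovers the wrong function. This paper shows that it recovers the right average derivative. The error is additive and independent, its distribution need not be identified, and it may affect the outcome directly. No functional form links the instrument to the latent regressor. The result rests on two linear equations in observed variables. When they have smooth solutions, a closed-form estimator is root-$n$ consistent and yields normal inference, however ill-posed the equations are. Conversely, under support and completeness conditions, the information bound is finite if and only if the latent versions of the equations have solutions with a finite-variance influence function. Our estimator attains the bound of a researcher who knows the error distribution. As an application, we obtain root-$n$ inference on the average marginal propensity to consume out of permanent income (MPCP), from two periods of income, when both the income dynamics and the consumption rule are nonparametric.

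\vspace{.15in}
\noindent\textbf{Keywords:} Average derivative, measurement error, instrumental variables, semiparametric efficiency, consumption\\
\noindent\textbf{JEL Codes:} C14, C23, C26, E21
\end{abstract}

\section{Introduction}

How much of a permanent change in income passes through to consumption? The buffer-stock theory of Carroll (2009) puts this MPCP below one. Measuring it is difficult for three reasons. Permanent income is latent. Its dynamics appear to be nonlinear (Arellano, Blundell and Bonhomme, 2017). Moreover, transitory income, which acts as the measurement error, itself moves the consumption of a buffer-stock household.

Dong and Sasaki (2022) address the first difficulty. They build two classical measures of the permanent shock from a random-walk model, estimate the error distribution by Kotlarski's identity, and obtain root-$n$ inference on a density-weighted average derivative by deconvolution. This paper addresses all three, and it does so for the unweighted average derivative, which is the average MPCP itself. We show that this parameter needs no deconvolution. It equals the average derivative of the nonparametric instrumental variable (NPIV) regression that ignores the measurement error. The equality holds even when the latent regression function, the error distribution and the density-weighted average derivative are all unidentified. We then construct a root-$n$ estimator, characterize when the information bound is finite, and show that the estimator attains it.

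Technically, the paper belongs to the literature on nonlinear errors-in-variables models. Since Amemiya (1985), ordinary instrumental variable methods have been known to be inconsistent in these models. The remedies recover the error distribution or its moments, from repeated measurements (Hausman, Ichimura, Newey and Powell, 1991; Li and Vuong, 1998; Schennach, 2004) or from instruments (Schennach, 2007; Hu and Schennach, 2008; Wilhelm, 2015). Adusumilli and Otsu (2018) correct NPIV regression by deconvolution, and Evdokimov and Zeleneev (2024) use a small-error approximation. The work closest to ours extends the average derivatives of Powell, Stock and Stoker (1989) to latent regressors. Fan (1995) takes the error distribution as known, Dong, Otsu and Taylor (2021) and Dong and Sasaki (2022) estimate it, and Song, Schennach and White (2015) treat weighted averages in nonseparable models. All four rely on deconvolution.

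We also draw on the theory of NPIV functionals with correctly measured regressors. The dual equation and the form of the influence function come from that theory (Santos, 2011; Ai and Chen, 2012; Severini and Tripathi, 2012). Our estimator combines a kernel moment criterion (Carrasco and Florens, 2000; Zhang, Imaizumi, Sch\"olkopf and Muandet, 2023) with cross-fitting (Chernozhukov et al., 2018). Bennett et al.\ (2023) obtain normal inference for general function classes when one of the two equations satisfies a source condition of positive order. We restrict attention to Sobolev spaces and need no source condition. Our converse follows the differentiability approach of van der Vaart (1991).

On the economic side, Blundell, Pistaferri and Preston (2008) estimate a constant MPCP, and Kaplan and Violante (2010) show that borrowing constraints can bias that estimator. Dynan, Skinner and Zeldes (2004) use future and lagged earnings as instruments for permanent income. Arellano, Blundell and Bonhomme (2017) identify a nonlinear model by first recovering the income process, and then estimate a flexible parametric version. Dong and Sasaki (2022) observe that this approach does not by itself give inference on the MPCP, and they accept linear dynamics as the price of obtaining it. To our knowledge, we give the first root-$n$ inference on the average MPCP with both the dynamics and the consumption rule left nonparametric.

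\section{Methodology}

\subsection{Motivation and overview}\label{sec:overview}

Let log income and log consumption be
\begin{equation}\label{eq:econ}
\iota_t=\pi_t+\tau_t,\qquad C_t=\Gamma(\pi_t,\tau_t,S,U).
\end{equation}
Here $\pi_t$ and $\tau_t$ are the latent permanent and transitory components, $S$ collects observed states such as beginning-of-period assets and age, and $U$ collects taste shocks and reporting errors. The rule $\Gamma$ is unknown. Suppose that, given $S$, the pair $(\tau_t,U)$ is independent of $(\pi_t,\iota_{t+1})$. This requires no law of motion for $\pi_t$. Set
\[
Y=C_t,\qquad X=\iota_t,\qquad X^*=\pi_t,\qquad \epsilon=\tau_t,\qquad W=\iota_{t+1},
\]
and $g(x,s)=E[\Gamma(x,\tau_t,s,U)|S=s]$. Then
\begin{equation}\label{eq:model}
X=X^*+\epsilon,\qquad \epsilon\perp(X^*,W)\mid S,\qquad E[Y-g(X^*,S)|W,S]=0.
\end{equation}

We take \eqref{eq:model} as the general model, with $X\in\mathbb R^d$ and finite-dimensional $W$ and $S$. Write
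\[
V=(X,S),\qquad V^*=(X^*,S),\qquad Z=(W,S),\qquad O=(Y,X,W,S),
\]
and let $\partial$ denote the derivative in the first scalar argument. The parameter of interest is
\[
\theta=E[\partial g(V^*)].
\]
In \eqref{eq:econ}, if $\Gamma$ is Lipschitz in $\pi_t$ and $\pi_t$ has a density given $S$, then $\theta=E[\partial\Gamma(\pi_t,\tau_t,S,U)]$ is the average MPCP. The buffer-stock prediction can be assessed by testing $H_0:\theta\ge1$ against $H_1:\theta<1$.

Say that a random vector \emph{has a score} if its first coordinate has an absolutely continuous density $f$ given the other coordinates, and $-\partial f/f$ has a finite absolute mean. We denote this function by $\sigma$ for $V$ and by $\sigma^*$ for $V^*$. Our method uses two equations in observed variables:
\begin{align}
E[Y-G(V)|Z]&=0,\label{eq:primal}\\
E[q(Z)|V]&=\sigma(V).\label{eq:dual}
\end{align}

Equation \eqref{eq:primal} is the NPIV regression that ignores the error. In general $g$ does not solve it. It is solved by any integrable $G$ with $E[G(x+\epsilon,s)|S=s]=g(x,s)$, that is, by an unbiased estimator of $g$ in the sense of Stefanski (1989). Differentiating this identity suggests $E[\partial G(V)]=\theta$, although $G\ne g$. Equation \eqref{eq:dual} has a parallel explanation. The score of a sum of independent variables is the conditional mean of the score of either summand (Stam, 1959), so a $q$ that is unbiased for the latent score solves \eqref{eq:dual}. Theorem \ref{thm:id} reverses this implication and proves
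\[
\theta=E[Yq(Z)]=E[\partial G(V)].
\]

\subsection{Average derivative estimator}\label{sec:estimator}

Fix a smooth weight $\rho:\mathbb R\to[1,\infty)$ with $|\rho'|\le r\rho$ for some $r\ge0$, such as $\rho(x)=(1+x^2)^{r/2}$. For vectors of any dimension, define $R(v)=\prod_l\rho(v_l)$ and
\[
k(v,v')=R(v)R(v')e^{-\sum_l|v_l-v_l'|},\qquad k^+(v,v')=(1+|v_1-v_1'|)\,k(v,v').
\]
Let $\HH_V$ and $\HH_Z$ be the reproducing kernel Hilbert spaces of $k$ in the dimensions of $V$ and $Z$. They consist of the $h$ for which $h/R$ has square-integrable weak derivatives of order at most one in each argument. Let $\HH_V^+\subset\HH_V$ be the space of $k^+$, in which the order for the first argument is two. All three contain $C_c^\infty$. Write $k_v=k(\cdot,v)$ and $k_v^+=k^+(\cdot,v)$, and let $\dot k_v^+\in\HH_V^+$ represent the functional $h\mapsto\partial h(v)$. Then $\|k_v\|=\|k_v^+\|=R(v)$ and $\|\dot k^+_v\|\le(1+r)R(v)$.

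From a subsample $I$ of size $m$, compute
\begin{align*}
\hat G&=\arg\min_{h\in\HH_V}\Big\|\frac1m\sum_{j\in I}\{Y_j-h(V_j)\}k_{Z_j}\Big\|^2+\frac{\|h\|^2}{m},\\
\hat q&=\arg\min_{p\in\HH_Z}\Big\|\frac1m\sum_{j\in I}\{\dot k^+_{V_j}-p(Z_j)k^+_{V_j}\}\Big\|^2+\frac{\|p\|^2}{m}.
\end{align*}
The penalty is $1/m$ whatever the distributions may be. The solutions are $\hat G=\sum_j\alpha_jk_{V_j}$ and $\hat q=\sum_j\beta_jk_{Z_j}$, with
\[
\alpha=(K_ZK_V+m\,\mathrm{Id})^{-1}K_Z\mathbf Y,\qquad \beta=(K_V^+K_Z+m\,\mathrm{Id})^{-1}\mathbf d,
\]
where $K_V$, $K_Z$ and $K_V^+$ are the Gram matrices, $\mathbf Y=(Y_j)_{j\in I}$, and $\mathbf d_i=\sum_{j\in I}(\partial k^+_{V_i})(V_j)$.

For functions $h$ and $p$, let
\[
\xi_{h,p}(O)=\partial h(V)+p(Z)\{Y-h(V)\}.
\]
Split the sample into $I_1$ and $I_2$, with $|I_1|/n$ converging to a limit in $(0,1)$. Let $\hat\xi_j=\xi_{\hat G,\hat q}(O_j)$, where $(\hat G,\hat q)$ comes from the part that does not contain $j$. Our estimator and its variance estimator are
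\[
\hat\theta=\frac1n\sum_{j=1}^n\hat\xi_j,\qquad \hat s^2=\frac1n\sum_{j=1}^n(\hat\xi_j-\hat\theta)^2.
\]
We write $\tilde\theta$ and $\tilde s^2$ for the mean and variance of $\hat\xi_j$ over $I_2$ alone.

\section{Main result}

We use the following conditions. The first three concern identification and inference. The last two are needed only for the converse and for efficiency. Absolute continuity is always understood locally.

\begin{asm}\quad
\begin{description}
\item[(1)] $\{O_j\}_{j=1}^n$ is an i.i.d.\ sample from \eqref{eq:model}. The function $g$ is absolutely continuous in its first argument, and $E[Y^2+g(V^*)^2+|\partial g(V^*)|]<\infty$. For almost every $s$, the characteristic function of $\epsilon$ given $S=s$ is nonzero on a dense set.
\item[(2)] $V$ has a score, and \eqref{eq:primal}--\eqref{eq:dual} have solutions $G\in\HH_V$ and $q\in\HH_Z$.
\item[(3)] $E[\{Y^2+R(V)^2\}R(Z)^2]<\infty$, and $Var[Y|V,Z]>0$ a.s.
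\item[(4)] $Y\perp W\mid(X^*,\epsilon,S)$ and $g(V^*)=E[Y|V^*]$. The vector $V^*$ has a score, and $Var[Y|X^*,\epsilon,S]\ge c>0$. The conditional densities $f(y|x^*,e,s)$, $f_\epsilon(e|s)$ and $f(x^*,w|s)$ exist and are bounded away from zero on compact sets.
\item[(5)] For almost every $s$, each of the conditions
\[
\text{(a)}\ \int u(w)f(w|x^*,s)\,dw=0,\qquad \text{(b)}\ \int u(x^*+e)f_\epsilon(e|s)\,de=0,
\]
when it holds with absolute convergence for almost every $x^*$, implies $u=0$ a.e. Also, (c) if $E[u(V^*)^2]<\infty$ and $E[u(V^*)|Z]=0$, then $u(V^*)=0$ a.s.
\end{description}
\end{asm}

Assumption (1) allows the error to be asymmetric, normal, discrete or absent. Its distribution may depend on $S$, and its characteristic function may have zeros. The outcome may depend on $\epsilon$, and $X^*$ may be endogenous.

Assumptions (2) and (3) restrict only the distribution of the observed variables. The solutions need not be unique, and the singular values of the conditional expectation operator may decay at any rate. Section \ref{sec:application} gives primitive conditions. Assumption (4) adds the conditional independence of \eqref{eq:econ} and full support. Assumption (5) consists of completeness conditions.

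\begin{thm}[Identification]\label{thm:id}
Let Assumption (1) hold and let $E[q(Z)^2]<\infty$. Then $V$ has a score and $q$ solves \eqref{eq:dual} if and only if $V^*$ has a score and $E[q(Z)|V^*]=\sigma^*(V^*)$. In that case $\theta=E[Yq(Z)]$, and
\[
\theta=E[\partial G(V)]
\]
for every solution $G$ of \eqref{eq:primal} that is absolutely continuous in its first argument and satisfies $E[G(V)^2+|\partial G(V)|]<\infty$.
\end{thm}

\begin{thm}[Inference]\label{thm:inf}
Under Assumptions (1)--(3), the following hold.
\begin{enumerate}
\item[(a)] $|I_2|^{1/2}(\tilde\theta-\theta)/\tilde s\overset{d}{\to}N(0,1)$.
\item[(b)] If the solutions in Assumption (2) are unique up to almost sure equality, then
\[
\sqrt n(\hat\theta-\theta)=\frac1{\sqrt n}\sum_{j=1}^n\{\xi_{G,q}(O_j)-\theta\}+o_p(1)\overset{d}{\to}N(0,Var[\xi_{G,q}]),
\]
and $\hat s^2\overset{p}{\to}Var[\xi_{G,q}]>0$.
\item[(c)] For each $B<\infty$, $\sqrt n(\hat\theta-\theta)$ is bounded in probability uniformly over all models in which $\|G\|$, $\|q\|$ and the moment in Assumption (3) are at most $B$.
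\end{enumerate}
\end{thm}

To state the converse, we use submodels that leave the error distribution unchanged. Let $a(X^*,W,S)$ be bounded with mean zero. Let $\delta(y,x^*,e,s)\in C_c^\infty$ satisfy $\int\delta\,dy=0$, and put $D=\delta(Y,X^*,\epsilon,S)/f(Y|X^*,\epsilon,S)$. For small $t$, let $P_t$ have density $(1+ta)(1+tD)$ with respect to the true law of $(Y,X^*,\epsilon,W,S)$. Let $\theta_t$ be its average derivative, $\dot\theta$ the derivative of $\theta_t$ at zero, and $\mathcal I=E[E[a+D|O]^2]$ the Fisher information in one observation. The information bound is
\[
\VV=\sup\{\dot\theta^2/\mathcal I:\ (a,\delta)\text{ as above with }\mathcal I>0\}.
\]
Write $\KK h(x^*,s)=\int h(x^*+e,s)f_\epsilon(e|s)\,de$ whenever the integral converges absolutely almost everywhere.

\begin{thm}[Converse and efficiency]\label{thm:eff}
Under Assumptions (1), (4) and (5), $\VV<\infty$ if and only if there exist $G$, absolutely continuous in its first argument, and $q$ such that
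\begin{equation}\label{eq:latent}
\KK G=g,\qquad E[q(Z)|V^*]=\sigma^*(V^*),\qquad E[q(Z)^2+\xi_{G,q}^2]<\infty.
\end{equation}
In that case $\VV=Var[\xi_{G,q}]$. Under Assumptions (1)--(5),
\[
\sqrt n(\hat\theta-\theta)\overset{d}{\to}N(0,\VV),
\]
and $\hat\theta$ is regular along each of these submodels.
\end{thm}

The meaning of $\VV$ comes from the local asymptotic minimax theorem (van der Vaart, 1998, Theorem 8.11). For each submodel with $\mathcal I>0$, each estimator sequence $\check\theta_n$ and each $M>0$, it gives
\[
\sup_{F\subset\mathbb R\text{ finite}}\ \liminf_{n\to\infty}\ \max_{u\in F}P_{u/\sqrt n}\big(\sqrt n|\check\theta_n-\theta_{u/\sqrt n}|>M\big)\ge P\big(|N(0,\dot\theta^2/\mathcal I)|>M\big).
\]
If \eqref{eq:latent} has no solution, the right side can be made arbitrarily close to one for every $M$. No estimator is then locally uniformly root-$n$ consistent, even one that knows $f_\epsilon$. Under Assumptions (1)--(5), knowing $f_\epsilon$ brings no first-order improvement over $\hat\theta$. These statements concern the model \eqref{eq:model} with Assumption (4). Further restrictions, such as a second classical measure or an outcome unaffected by $\epsilon$, may lower the bound.

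For illustration, take $d=1$, no covariates, and $W=X^*+\nu$, with $X^*$, $\epsilon$ and $\nu$ independent. If the errors are Laplace with scales $b_1$ and $b_2$, and $g$ and $\sigma^*$ are smooth with derivatives of polynomial growth, then
\[
G=g-b_1^2g'',\qquad q=\sigma^*-b_2^2(\sigma^*)''.
\]
If $\epsilon$ is normal, $\KK G$ is real analytic. By Theorem \ref{thm:eff}, root-$n$ estimation is then impossible unless $g$ is analytic. In this scalar case, the sufficient condition of Theorem \ref{thm:inf} exceeds the necessary condition \eqref{eq:latent} by one derivative of $q$ and by growth and moment conditions. We do not close this gap.

Density weights are usually introduced to make estimation easier. Under \eqref{eq:model}, it is the constant weight that is special.

\begin{prop}\label{prop:weights}
Let $d=1$ and let there be no covariates. There is an observed distribution satisfying Assumptions (2) and (3) at which Assumption (1) identifies none of $g$, $Var[\epsilon]$, and the sign of $E[\{g'(X^*)-1\}f_{X^*}(X^*)]$. For every bounded continuous nonconstant $\omega$, there is such a distribution at which $E[\omega(X^*)g'(X^*)]$ is not identified.
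\end{prop}

\section{Application}\label{sec:application}

We return to \eqref{eq:econ}. The data required are consumption, income and the states $S$ in one period, and income in the next. Under Assumptions (1)--(3), the test that rejects $H_0:\theta\ge1$ when $|I_2|^{1/2}(\tilde\theta-1)/\tilde s$ falls below the standard normal $\alpha$-quantile has pointwise asymptotic level $\alpha$ and is consistent.

We now verify the assumptions for a nonparametric class of nonlinear income processes. Call a smooth function \emph{tempered} if, for some integer $\kappa\ge0$, it and each of its partial derivatives are $O((1+|v|)^\kappa)$. Call a distribution \emph{ordinary smooth} if it has all moments and its characteristic function satisfies $|\varphi(t)|\ge c(1+|t|)^{-\gamma}$ for some $c,\gamma>0$. Skewed Laplace and variance-gamma distributions qualify. Consider
\begin{equation}\label{eq:dyn}
\pi_{t+1}=\mu_2\big(\mu_1(\pi_t)+\eta\big),
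\end{equation}
where $\mu_1$ and $\mu_2$ are unknown smooth functions with $\inf\mu_l'>0$ and bounded derivatives of every positive order. The persistence $\mu_2'(\mu_1(\pi_t)+\eta)\mu_1'(\pi_t)$ varies with both the state and the shock, which is the feature emphasized by Arellano, Blundell and Bonhomme (2017).

\begin{prop}\label{prop:primitive}
In \eqref{eq:econ} and \eqref{eq:dyn}, let $(\pi_t,S)$, $(\tau_t,U)$, $\eta$ and $\tau_{t+1}$ be mutually independent. Let $\tau_t$, $\eta$ and $\tau_{t+1}$ be ordinary smooth, let $(C_t,\pi_t,S)$ have all moments, and let $Var[Y|V,Z]>0$ a.s. If $g$ is tempered and $(\pi_t,S)$ has a tempered score, then Assumptions (1)--(3) hold with $\rho(x)=(1+x^2)^{r/2}$ for all large $r$.
\end{prop}

The estimator uses neither \eqref{eq:dyn} nor any of the shock distributions.

Lagged income can also serve as the instrument. Suppose that a later outcome $Y$ is a function of $(\pi_t,S)$ and of $(\tau_t,U)$ and later shocks, and that these shocks are jointly independent of $(\pi_t,S,\iota_{t-1})$. Then \eqref{eq:model} holds with $W=\iota_{t-1}$. Subject to Assumptions (1)--(3), the choice $Y=C_{t+h}$ gives root-$n$ inference on the average impulse response of consumption, and $Y=\iota_{t+1}$ gives it for the average persistence of income.

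\section{Conclusion}

Independent additive measurement error changes the function that NPIV regression estimates, but leaves its average derivative intact. This yields root-$n$ inference on the average derivative of a latent regressor without recovering any latent distribution. Under support and completeness conditions, we characterized when the information bound is finite and showed that our estimator attains it. The results cover the average MPCP under nonlinear income dynamics. They do not cover the response to transitory income, or unobserved states correlated with permanent income. We report no simulations or empirical estimates, and the finite-sample behavior of the estimator remains to be studied.

\appendix

\section{Proofs of the theorems and propositions}

\subsection{Proof of Theorem \ref{thm:id}}

Let $\varphi_s$ be the characteristic function of $\epsilon$ given $S=s$. By \eqref{eq:model}, for almost every $s$ and all $t\in\mathbb R^d$,
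\[
E[\{q(Z)-\ii t_1\}e^{\ii t\cdot X}|S=s]=\varphi_s(t)\,E[\{q(Z)-\ii t_1\}e^{\ii t\cdot X^*}|S=s].
\]
Both expectations are continuous in $t$, and $\varphi_s\ne0$ on a dense set. Hence one vanishes identically if and only if the other does. Lemma \ref{lem:score}(a), applied conditionally on $S=s$, gives the stated equivalence.

When the two conditions hold, Lemma \ref{lem:score}(b) for $V^*$ and \eqref{eq:model} give
\[
\theta=E[\sigma^*(V^*)g(V^*)]=E[q(Z)g(V^*)]=E[q(Z)Y].
\]
Likewise, \eqref{eq:primal} and Lemma \ref{lem:score}(b) for $V$ give
\[
E[q(Z)Y]=E[q(Z)G(V)]=E[\sigma(V)G(V)]=E[\partial G(V)].
\]
All the products are integrable by the Cauchy--Schwarz inequality. \qed

\subsection{Proof of Theorem \ref{thm:inf}}

Let $(\hat G,\hat q)$ be computed from one part of the sample, of size $m$. Define
\[
T=E[k_Z\otimes k_V]:\HH_V\to\HH_Z,\qquad T^+=E[k_V^+\otimes k_Z]:\HH_Z\to\HH_V^+,
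\]
so that $\langle p,Th\rangle$ and $\langle T^+p,h\rangle$ both equal $E[p(Z)h(V)]$. Since the spaces contain $C_c^\infty$, we have $Th=0$ if and only if $E[h(V)|Z]=0$, and $T^+p=0$ if and only if $E[p(Z)|V]=0$. In particular, $\ker T^+$ is orthogonal to the range of $T$.

First, we control the estimated functions. By Lemmas \ref{lem:score}(b) and \ref{lem:cont},
\begin{equation}\label{eq:ibp}
E[\partial h(V)]=E[q(Z)h(V)]\qquad\text{for all }h\in\HH_V.
\end{equation}
Therefore $\dot k_V^+-q(Z)k_V^+$ has mean zero. So does $\{Y-G(V)\}k_Z$, by \eqref{eq:primal}. By Assumption (3), these two random elements have finite second moments, as do $k_Z\otimes k_V$ and $k_V^+\otimes k_Z$ in the Hilbert--Schmidt norm. The central limit theorem in separable Hilbert spaces shows that their centered and normalized sums are tight. Lemma \ref{lem:ridge} thus applies to both minimization problems, and
\begin{equation}\label{eq:tight}
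(\hat G,\hat q)\text{ is tight in }\HH_V\times\HH_Z,\qquad \|T(\hat G-G)\|+\|T^+(\hat q-q)\|=O_p(m^{-1/2}).
\end{equation}
Let $\Pi$ be the orthogonal projection onto $(\ker T^+)^\perp$. Along any sequence in a compact set, $T^+u\to0$ implies $\Pi u\to0$. Hence $\|\Pi(\hat q-q)\|=o_p(1)$.

Second, we bound the bias. For fixed $(h,p)$, \eqref{eq:primal}, \eqref{eq:ibp} and Theorem \ref{thm:id} give
\begin{equation}\label{eq:bias}
E[\xi_{h,p}]-\theta=E[\{q(Z)-p(Z)\}\{h(V)-G(V)\}]=-\langle\Pi(p-q),T(h-G)\rangle.
\end{equation}
At $(h,p)=(\hat G,\hat q)$ this is $o_p(n^{-1/2})$.

Third, we prove (a). Fix a compact set $\mathcal C\ni(G,q)$ that contains $(\hat G,\hat q)$ with probability as close to one as desired, for all $m$. Let $\mathcal C_0$ consist of the pairs in $\mathcal C$ that solve \eqref{eq:primal}--\eqref{eq:dual}. By \eqref{eq:tight} and compactness, on the event $(\hat G,\hat q)\in\mathcal C$ the distance from $(\hat G,\hat q)$ to $\mathcal C_0$ is $o_p(1)$. A score cannot vanish almost surely, so for $(h,p)\in\mathcal C_0$,
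\[
Var[\xi_{h,p}]\ge E\big[p(Z)^2Var[Y|V,Z]\big]>0.
\]
By Lemma \ref{lem:cont}, the variance is bounded away from zero near $\mathcal C_0$. The same lemma shows that $\{\xi_{h,p}:(h,p)\in\mathcal C\}$ is compact in $L^2$, so its squares are uniformly integrable. Conditionally on $I_1$, the Lindeberg central limit theorem and the weak law of large numbers for $\tilde s^2$ therefore hold uniformly over the pairs in $\mathcal C$ near $\mathcal C_0$. With the bias bound, this proves (a).

Under the hypothesis of (b), each $(h,p)\in\mathcal C_0$ has $h(V)=G(V)$ and $p(Z)=q(Z)$ a.s. The derivative of an absolutely continuous function vanishes almost everywhere on its zero set, and $V_1$ has a conditional density. Hence $\partial h(V)=\partial G(V)$ a.s. It follows that $\|\xi_{\hat G,\hat q}-\xi_{G,q}\|_{L^2}=o_p(1)$ for both parts of the sample. The conditional Chebyshev inequality and the bias bound give $n^{-1/2}\sum_j\{\hat\xi_j-\xi_{G,q}(O_j)\}=o_p(1)$. The conditional Markov inequality gives $n^{-1}\sum_j\{\hat\xi_j-\xi_{G,q}(O_j)\}^2=o_p(1)$. This proves (b).

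Finally, in (c) the second moments of the four normalized sums are bounded in terms of $B$ and $r$. By \eqref{eq:ridgebound}, $\|\hat G\|$, $\|\hat q\|$ and $\sqrt m\|T(\hat G-G)\|$ are uniformly bounded in probability. So are $\sqrt n$ times the bias, by \eqref{eq:bias}, and the conditional variance of $\hat\xi_j$, by Lemma \ref{lem:cont}. Chebyshev's inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:eff}}

First, we describe the submodels. By Assumption (4), $D$ is bounded. Under $P_t$, the law of $(X^*,W,S)$ is tilted by $1+ta$, the conditional law of $\epsilon$ is unchanged, and $Y$ has conditional density $f(y|x^*,e,s)+t\delta$. The independence restrictions are thus preserved. The regression function becomes $g+t\Delta$, where
\[
\Delta(x^*,s)=\iint y\,\delta(y,x^*,e,s)f_\epsilon(e|s)\,dy\,de
\]
is bounded and has bounded derivatives in $x^*$. By Lemma \ref{lem:score}(b),
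\begin{equation}\label{eq:dot}
\dot\theta=E[a\,\partial g(V^*)]+E[\partial\Delta(V^*)]=E[a\,\partial g(V^*)]+E[\sigma^*(V^*)YD].
\end{equation}
The likelihood ratio of $O$ is $1+tE[a+D|O]+t^2E[aD|O]$, so the submodel is differentiable in quadratic mean with score $E[a+D|O]$.

Call a mean-zero $\psi(O)\in L^2$ a \emph{gradient} if $E[\psi(a+D)]=\dot\theta$ for all $(a,\delta)$. If a gradient exists, then $\VV\le E[\psi^2]$ by the Cauchy--Schwarz inequality. Conversely, let $\VV<\infty$. Then $\mathcal I=0$ implies $\dot\theta=0$, as one sees by adding a small multiple of a direction with positive information. So $\dot\theta$ is a bounded linear functional of the observed score, and the Riesz representation theorem gives a gradient with $E[\psi^2]=\VV$.

By \eqref{eq:dot}, $\psi$ is a gradient if and only if, for some function $\psi_0$,
\begin{align}
E[\psi|X^*,W,S]&=\partial g(V^*)-\theta,\label{eq:I}\\
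E[\psi|Y,X^*,\epsilon,S]&=\sigma^*(V^*)Y+\psi_0(X^*,\epsilon,S).\label{eq:II}
\end{align}
Only the necessity of \eqref{eq:II} needs an argument. Since $f(y|x^*,e,s)$ is locally bounded below, $E[\psi|y,x^*,e,s]-\sigma^*(x^*,s)y$ is locally integrable for the product of $dy$ and the law of $(X^*,\epsilon,S)$. It integrates to zero against every $\delta=\delta_1'(y)\delta_2(x^*,e,s)$ with $\delta_1,\delta_2\in C_c^\infty$. Hence it is constant in $y$.

Second, we show that every gradient is affine in $Y$. Fix $s$ outside a null set and suppress it. All densities are positive, so null sets are Lebesgue null sets. Substitute $e=x-x^*$ in \eqref{eq:II}. For almost every $(y,y',x)$,
\[
\int\frac{\psi(y,x,w)-\psi(y',x,w)}{y-y'}f(w|x^*)\,dw=\sigma^*(x^*)\quad\text{for almost every }x^*,
\]
with absolute convergence. By Assumption (5a), almost all of these difference quotients coincide with a single function $q(w)$. Thus
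\[
\psi=q(W)Y+b(X,W),\qquad E[q(W)|X^*]=\sigma^*(X^*),
\]
for some function $b$. As the almost everywhere constant value of a jointly measurable quotient, $q$ can be chosen jointly measurable in $(w,s)$. Moreover,
\[
c\,E[q(Z)^2]\le E\big[Var[\psi|X^*,\epsilon,W,S]\big]<\infty.
\]
Hence $b=\psi-qY$ is integrable. Because $f(x^*,w)$ is locally bounded below, $\KK|b(\cdot,w)|$ is locally integrable for almost every $w$.

Third, we determine $b$. Equation \eqref{eq:I} now reads
\begin{equation}\label{eq:b}
q(w)g+\KK b(\cdot,w)=\partial g-\theta\quad\text{a.e., for almost every }w.
\end{equation}
A score has mean zero and is not zero, so $q$ is not constant. Choose nonexceptional $w_1,w_2$ with $q(w_1)\ne q(w_2)$, and set
\[
G=-\frac{b(\cdot,w_1)-b(\cdot,w_2)}{q(w_1)-q(w_2)},\qquad G_1=b(\cdot,w_1)+q(w_1)G+\theta.
\]
By \eqref{eq:b}, $\KK G=g$ and $\KK G_1=\partial g$. Assumption (5b) and \eqref{eq:b} then give
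\[
b(x,w)=G_1(x)-q(w)G(x)-\theta\quad\text{a.e.}
\]
In particular, $G$ and $G_1$ do not depend on the choice of $(w_1,w_2)$, and can be chosen jointly measurable in $(x,s)$ in the same way as $q$.

The functions $\KK|G|$ and $\KK|G_1|$ are locally integrable. So are $G$ and $G_1$, because $f_\epsilon$ is locally bounded below. Let $\mathbf e$ be the first unit vector. For each $u\in\mathbb R$, Fubini's theorem and the absolute continuity of $g$ show that $\KK$ annihilates
\[
x\mapsto G(x+u\mathbf e)-G(x)-\int_0^uG_1(x+u'\mathbf e)\,du'.
\]
This function is zero almost everywhere by Assumption (5b). Thus $G_1$ is the weak derivative of $G$ in the first argument, and $G$ has an absolutely continuous version with $\partial G=G_1$. We have shown that every gradient equals $\xi_{G,q}-\theta$ for a solution of \eqref{eq:latent}. This proves necessity. By Assumptions (5a) and (5b), \eqref{eq:latent} has at most one solution, so $\VV=Var[\xi_{G,q}]$ whenever $\VV<\infty$.

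Fourth, we prove sufficiency. Let $(G,q)$ satisfy \eqref{eq:latent}. Then $\partial G(V)-q(Z)G(V)=\xi_{G,q}-q(Z)Y$ is integrable. As above, $\KK|\partial G-q(w)G|$ is locally integrable for almost every $w$. Using two distinct values of $q(w)$, we see that $\KK|G|$ and $\KK|\partial G|$ are locally integrable. Fubini's theorem gives $\KK\partial G=\partial g$ a.e. Therefore
\begin{align*}
E[\xi_{G,q}|X^*,W,S]&=\KK\partial G(V^*)+q(Z)\{g(V^*)-\KK G(V^*)\}=\partial g(V^*),\\
E[\xi_{G,q}|Y,X^*,\epsilon,S]&=\partial G(V)+\sigma^*(V^*)\{Y-G(V)\}.
\end{align*}
So $\xi_{G,q}-\theta$ satisfies \eqref{eq:I}--\eqref{eq:II}, and $\VV<\infty$.

Finally, let Assumptions (1)--(5) hold and let $(G,q)$ be any pair as in Assumption (2). By Theorem \ref{thm:id}, $q$ solves the second equation of \eqref{eq:latent}. By \eqref{eq:model} and \eqref{eq:primal}, $E[(g-\KK G)(V^*)|Z]=0$, so $\KK G=g$ by Assumption (5c). The moment condition follows from Assumption (3) and Lemma \ref{lem:cont}. Hence $(G,q)$ is the unique solution of \eqref{eq:latent}, and Theorem \ref{thm:inf}(b) applies with variance $\VV$. The influence function is a gradient, so regularity follows from Le Cam's third lemma. \qed

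\subsection{Proof of Proposition \ref{prop:weights}}

Let $(X,W)$ be centered bivariate normal with unit variances and covariance $1/2$. Let $Y=G(X)+U$, where $G$ is a polynomial and $U$ is an independent standard normal variable. Assumptions (2) and (3) hold with $q(w)=2w$ and $\rho(x)=(1+x^2)^{r/2}$ for large $r$.

For each $\lambda\in[1/2,1]$, this distribution arises under Assumption (1) from a centered normal pair $(X^*,W)$ with variances $(\lambda,1)$ and covariance $1/2$, an independent $\epsilon\sim N(0,1-\lambda)$, and $g(x)=E[G(x+\epsilon)]$. For $G(x)=x^3/2$ we have $g'(x)=\frac32(x^2+1-\lambda)$. Then $\theta=3/2$ for every $\lambda$, whereas
\[
\frac{E[g'(X^*)f_{X^*}(X^*)]}{E[f_{X^*}(X^*)]}=\frac34(2-\lambda)
\]
ranges from $3/4$ to $9/8$. This proves the first claim.

For the second, $E[\omega(X^*)g'(X^*)]=E[\omega(X^*)G'(X)]$. This equals $E[\omega(X)G'(X)]$ at $\lambda=1$ and $E[(\mathcal M\omega)(X)G'(X)]$ at $\lambda=1/2$, where $\mathcal M\omega(x)=E[\omega((x+U)/2)]$. If the two agree for all polynomials $G$, then $\mathcal M\omega=\omega$, because polynomials are dense in $L^2(N(0,1))$. But the iterates $\mathcal M^j\omega$ converge pointwise to the constant $E[\omega(U/\sqrt3)]$. So $\omega$ would be constant. \qed

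\subsection{Proof of Proposition \ref{prop:primitive}}

The model \eqref{eq:model} holds as in Section \ref{sec:overview}. The maps $\mu_l$ are Lipschitz, so $O$ has all moments, and Assumptions (1) and (3) follow. Lemma \ref{lem:tempered} gives a tempered $G$ with $E[G(x+\tau_t,s)]=g(x,s)$, and this $G$ solves \eqref{eq:primal}.

The inverses $\mu_l^{-1}$ have bounded derivatives of every positive order, so composition with them preserves tempered functions. By Lemma \ref{lem:tempered}, there are tempered $u$ and $q$ with
\[
E[u(x+\eta,s)]=\sigma^*(\mu_1^{-1}(x),s),\qquad E[q(x+\tau_{t+1},s)]=u(\mu_2^{-1}(x),s).
\]
Then $E[q(Z)|V^*]=E[u(\mu_1(\pi_t)+\eta,S)|V^*]=\sigma^*(V^*)$. By Theorem \ref{thm:id}, $V$ has a score and $q$ solves \eqref{eq:dual}. A tempered function with exponent $\kappa$ lies in the corresponding space $\HH_V$ or $\HH_Z$ once $r>\kappa+1/2$. \qed

\section{Lemmas}

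\begin{lem}\label{lem:score}
Let $A$ be a random vector and $\zeta$ an integrable random variable.
\begin{enumerate}
\item[(a)] $E[(\zeta-\ii t_1)e^{\ii t\cdot A}]=0$ for all $t$ if and only if $A$ has a score $\sigma_A$ and $E[\zeta|A]=\sigma_A(A)$.
\item[(b)] If $A$ has a score, $h$ is absolutely continuous in its first argument, and $h(A)$, $\partial h(A)$ and $\sigma_A(A)h(A)$ are integrable, then $E[\partial h(A)]=E[\sigma_A(A)h(A)]$.
\end{enumerate}
\end{lem}

\begin{proof}
For (b), condition on all coordinates but the first. Almost surely, both $hf$ and $(hf)'=(\partial h-\sigma_Ah)f$ are Lebesgue integrable, so $\int(hf)'=0$. The choice $h(A)=e^{\ii t\cdot A}$ gives the ``if'' part of (a).

For the ``only if'' part, let $\bar\zeta=E[\zeta|A]$, and let $F$ be the conditional law of $A_1$ given the other coordinates. By the uniqueness of Fourier transforms, almost surely $\int\bar\zeta e^{\ii ux}F(dx)=\ii u\int e^{\ii ux}F(dx)$ for all rational $u$, and hence for all $u$. So the distributional derivative of $F$ is the finite measure $-\bar\zeta F$. Therefore $F$ has a density $f$ of bounded variation. Its derivative is then the integrable function $-\bar\zeta f$, so $f$ is absolutely continuous with score $\bar\zeta$.
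\end{proof}

\begin{lem}\label{lem:cont}
Under Assumptions (2) and (3), for $h\in\HH_V$,
\[
E[\{\partial h(V)\}^2]\le2(1+r^2)\|h\|^2E[R(V)^2\{2r+|q(Z)|\}]<\infty.
\]
The map $(h,p)\mapsto\xi_{h,p}$ is continuous from $\HH_V\times\HH_Z$ to $L^2$. Also $\|\xi_{h,p}\|_{L^2}\le C(1+\|h\|)(1+\|p\|)$, where $C$ depends only on $r$ and on upper bounds for $\|q\|$ and the moment in Assumption (3).
\end{lem}

\begin{proof}
Write $v=(v_1,v_-)$ and $u=h(\cdot,v_-)/\rho$. The kernel $k$ is a product, and the squared norm associated with $e^{-|x-x'|}$ is $\frac12\int(u^2+u'^2)$. Hence $\frac12\int(u^2+u'^2)\le R(v_-)^2\|h\|^2$. Since $\partial h/\rho=u'+u\rho'/\rho$,
\[
\int(\partial h/\rho)^2dv_1\le2(1+r^2)R(v_-)^2\|h\|^2.
\]
For the conditional density $f$ of $V_1$ given $V_-=v_-$,
\[
\sup_{v_1}\rho^2f\le\int|(\rho^2f)'|\le E[\rho(V_1)^2\{2r+|\sigma(V)|\}|V_-=v_-].
\]
Multiply the two bounds, integrate over $v_-$, and use $|\sigma(V)|\le E[|q(Z)|\,|V]$. This gives the displayed inequality. Its finiteness and the remaining claims follow from $|p(Z)|\le\|p\|R(Z)$, $|h(V)|\le\|h\|R(V)$ and Assumption (3).
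\end{proof}

\begin{lem}\label{lem:ridge}
Let $A:H\to H'$ be a bounded operator between separable real Hilbert spaces, and let $h_0\in H$. Let $\hat A_m$ and $\hat y_m$ be random, and suppose that $N_m=\sqrt m(\hat A_m-A)$ is tight in the operator norm and $u_m=\sqrt m(\hat y_m-\hat A_mh_0)$ is tight in $H'$. Let $\hat h_m$ minimize $\|\hat y_m-\hat A_mh\|^2+\|h\|^2/m$. Then $\hat h_m$ is tight in $H$, and
\begin{equation}\label{eq:ridgebound}
\begin{gathered}
\|\hat h_m-h_0\|\le\|h_0\|+\|u_m\|,\\
\sqrt m\|A(\hat h_m-h_0)\|\le(2+\|N_m\|)(\|h_0\|+\|u_m\|).
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
On $H\oplus H'$, define the skew-adjoint operators
\[
J=\begin{pmatrix}0&-A^*\\A&0\end{pmatrix},\qquad L_m=\begin{pmatrix}0&-N_m^*\\N_m&0\end{pmatrix}.
\]
The inverse $\Lambda_m=(\mathrm{Id}+\sqrt mJ+L_m)^{-1}$ exists and has norm at most one. Put $x_m=\hat h_m-h_0$ and $z_m=\sqrt m(\hat y_m-\hat A_m\hat h_m)$. The first-order condition is $\hat h_m=\sqrt m\hat A_m^*z_m$, and by definition $\sqrt m\hat A_mx_m+z_m=u_m$. Together they say
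\[
(x_m,z_m)=\Lambda_m(-h_0,u_m).
\]
Thus $\|x_m\|$ and $\|z_m\|$ are at most $\|h_0\|+\|u_m\|$. Since $\sqrt mAx_m=u_m-z_m-N_mx_m$, \eqref{eq:ridgebound} follows.

For tightness, first take a deterministic sequence with $m\to\infty$ and $L_m\to L$ in norm. We claim that $\Lambda_m$ converges strongly. For any $v$,
\[
\Lambda_mJv=m^{-1/2}\{v-\Lambda_m(\mathrm{Id}+L_m)v\}\to0.
\]
So $\Lambda_m\to0$ strongly on the closure of the range of $J$, which is $(\ker J)^\perp$. Let $Q$ be the orthogonal projection onto $\ker J$. Given $w\in\ker J$, there is $v\in\ker J$ with $v+QLv=w$, because $QL$ is skew-adjoint on $\ker J$. Then
\[
(\mathrm{Id}+\sqrt mJ+L_m)v=w+(\mathrm{Id}-Q)Lv+(L_m-L)v.
\]
Applying $\Lambda_m$ shows that $\Lambda_mw\to v$. This proves the claim.

Now let $(N,u)$ range over a compact set and $m$ over the positive integers. Any sequence of triples $(m,N,u)$ has a subsequence along which $(N,u)$ converges and $m$ is either constant or divergent. The corresponding vectors $\Lambda_m(-h_0,u)$ converge, by continuity in the first case and by the claim in the second. These vectors therefore form a relatively compact set, and $\hat h_m$ is tight.
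\end{proof}

\begin{lem}\label{lem:tempered}
If $\tau$ is ordinary smooth and $u$ is tempered, there is a tempered $\tilde u$ with $E[\tilde u(x+\tau,s)]=u(x,s)$ for all $(x,s)$.
\end{lem}

\begin{proof}
Let $\kappa$ be the exponent of $u$ and $\varphi$ the characteristic function of $\tau$. All derivatives of $\varphi$ are bounded, so the $j$-th derivative of $1/\varphi$ is $O((1+|t|)^{\gamma(j+1)})$. For a large integer $N$, the function $(1+t^2)^{-N}/\varphi(t)$ and its first $\kappa+2$ derivatives are integrable. It therefore equals $\int e^{\ii ty}\chi(y)\,dy$ for a real function $\chi(y)=O((1+|y|)^{-\kappa-2})$. The function
\[
\tilde u(x,s)=\int\{(1-\partial^2)^Nu\}(x+y,s)\chi(y)\,dy
\]
is tempered with exponent $\kappa$. The convolution of $\chi$ with the law of $\tau$ has Fourier transform $(1+t^2)^{-N}$, so it is the $N$-fold convolution of $e^{-|y|}/2$. Integration by parts shows that convolution with $e^{-|y|}/2$ inverts $1-\partial^2$ on tempered functions. The claim follows by Fubini's theorem.
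\end{proof}

\end{document}
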